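\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath,mathtools,mathrsfs}
\usepackage{enumitem,geometry,hyperref}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\E}{\mathrm E}
\newcommand{\D}{\mathrm D}
\newcommand{\m}{\mathrm m}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\Ltwo}{\mathrm L^2}
\newcommand{\Cc}{\mathscr C_c^\infty}
\newcommand{\Cb}{\mathscr C_b^\infty}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\OO}{\mathcal O}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\jap}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
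\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem*{rem*}{Remark}

\title{Semiclassical Measures Along a Dirac Interface:\\ A Short Proof of the Propagation Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent We give a simpler proof of Vacelet's theorem on the two-scale semiclassical measures of a planar Dirac equation whose mass changes sign across a curve. A Hermite expansion reduces the problem at finite distance to one-dimensional Dirac equations. There, and at infinity, the modes are separated by testing with a scalar observable and with its product by the Hamiltonian. The proof needs neither a symbolic calculus for operator-valued symbols nor Poisson brackets of eigenprojectors.
\end{abstract}

\noindent\textit{Keywords}: Dirac operator, edge states, two-scale semiclassical measures, Hermite functions.

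\noindent\textit{Mathematics Subject Classification}: 35B40, 35Q41, 81Q20.

\tableofcontents

\section{Introduction}

\paragraph{Dirac equations with a domain wall.}
The junction of two planar topological insulators is modelled by a Dirac operator whose mass changes sign. With $\D=-\ii\partial$ and the Pauli matrices $\sigma_1,\sigma_2,\sigma_3$, the evolution in $\Ltwo(\R^2,\C^2)$ is
\begin{equation}\label{eq:Dirac}
(\ep\D_t+\mathrm H_\ep)\psi^\ep_t=0,\qquad
\mathrm H_\ep\coloneqq \m(x)\sigma_3+\ep\D_1\sigma_1+\ep\D_2\sigma_2,\qquad \|\psi^\ep_0\|=1 .
\end{equation}
The mass $\m$ is smooth and real, and its derivatives of positive order are bounded. The interface $\E\coloneqq\{\m=0\}$ is a smooth, connected, non-compact curve without boundary.

The eigenvalues $\pm(\m(x)^2+|\xi|^2)^{1/2}$ of the symbol cross on $\mathcal C\coloneqq\E\times\{\xi=0\}$. Away from $\mathcal C$, the semiclassical measures of $\psi^\ep_t$ are described in~\cite{GMMP}. Their behaviour above $\mathcal C$ is the subject of the main theorem of Vacelet~\cite[Theorem 1.5]{V}, which we prove here by a shorter route.

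\subsection{Edge states and earlier work}

Wave packets travelling along $\E$ were constructed in~\cite{BBDFLW}. Drouot~\cite{Drouot} split the evolution of a general coherent state into a travelling part and a dispersive part, and Bal~\cite{Bal} built a parametrix for localized data. The theorem of~\cite{V} allows arbitrary $\Ltwo$ data. It is expressed through the two-scale measures developed in~\cite{Nier,Miller,F,FG}.

The proof in~\cite{V} runs the argument of~\cite{GMMP} twice, first for an unbounded operator-valued symbol and then for a homogeneous matrix symbol. Each time the observables are multiples of an eigenprojector. One must therefore compute subprincipal terms of products of non-commuting symbols, and cancel them using an identity on Poisson brackets of projectors~\cite[Lemma 3.1]{V}. Superadiabatic projectors~\cite{BFRV} are another general tool for operator-valued symbols. Later papers treat multiple and singular interfaces~\cite{FV} and quasimodes on a spherical interface~\cite{AV}. We know of no other proof of the theorem.

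\subsection{Two-scale measures above the interface}

\paragraph{Geometry.}
The hypotheses are those of~\cite{V}.

\begin{assumption}[Transversality]\label{ass:1}
$\inf_\E|\nabla\m|>0$.
\end{assumption}

Parametrize $\E$ by arc length, $s\mapsto\mathbf t(s)$, and choose the orientation and a smooth angle $\theta(s)$ so that
\[
\mathbf n\coloneqq\frac{\nabla\m(\mathbf t)}{|\nabla\m(\mathbf t)|}=(-\sin\theta,\cos\theta),\qquad \mathbf t'=-(\cos\theta,\sin\theta).
\]
Set $\kappa\coloneqq\theta'$ and $r\coloneqq|\nabla\m(\mathbf t)|^{1/2}$. These two functions are bounded with all their derivatives, and $\inf r>0$. Let $\mathrm I\coloneqq\{y\in\R: 2\|\kappa\|_\infty|y|<1\}$.

\begin{assumption}[Tubular neighborhood]\label{ass:2}
The map $\Phi(s,y)\coloneqq\mathbf t(s)+y\mathbf n(s)$ is a diffeomorphism from $\R\times\mathrm I$ onto its image.
\end{assumption}

With $J\coloneqq1+y\kappa(s)$, define
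\[
\mathrm U\psi\coloneqq J^{1/2}\,\mathrm U_\theta\,(\psi\circ\Phi),\qquad
\mathrm U_\theta\coloneqq\frac1{\sqrt2}\begin{pmatrix}e^{\ii\theta/2}&-e^{-\ii\theta/2}\\ e^{\ii\theta/2}&e^{-\ii\theta/2}\end{pmatrix}.
\]
Fix a cutoff $\chi(y)\in\Cc(\mathrm I,[0,1])$ equal to $1$ near $0$. Throughout the paper,
\[
h\coloneqq\sqrt\ep,\qquad u_t(s,y)\coloneqq h^{1/2}\,(\chi\,\mathrm U\psi^\ep_t)(s,hy).
\]
Thus $\|u_t\|_{\Ltwo(\R^2,\C^2)}\leqslant1$. The dependence of $u_t$ on $h$ is left implicit.

\paragraph{Two-scale measures.}
Write $z=(y,\sigma,\eta)\in\R^3$ and $\mathcal H\coloneqq\Ltwo(\R_y,\C^2)$. For a matrix symbol $a(s,z)$, let $\Op(a)$ be the Weyl quantization in which $\sigma$ stands for $h\D_s$ and $\eta$ for $\D_y$. Let $a^W(s,\sigma)$ be the operator on $\mathcal H$ obtained by quantizing $(y,\eta)$ only.

The class $\mathcal A$ consists of the smooth matrix functions $a(s,Z,z)$ on $\R\times\R^3\times\R^3$ that vanish for $(s,Z)$ outside a compact set and equal $a_\infty(s,Z,z/|z|)$ for large $|z|$, with $a_\infty$ smooth. We say that $(M^t_\infty\dd\nu^t_\infty,M^t\dd\nu^t)$ is a \emph{pair of two-scale semiclassical measures} of $(\psi^\ep_t)$ if, along a sequence $h\to0$ and for all $a\in\mathcal A$ and $\Xi\in\Cc(\R)$,
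\begin{multline}\label{eq:def}
\int\Xi(t)\scal{\Op\big(a(s,hz,z)\big)u_t}{u_t}\,\dd t\longrightarrow
\int\Xi(t)\bigg[\int_{Z\neq0}\tr\Big(a_\infty\big(s,Z,\tfrac Z{|Z|}\big)\dd\mu^t\Big)\\
+\int_{\R\times\Sph}\tr\big(a_\infty(s,0,\omega)M^t_\infty\big)\dd\nu^t_\infty
+\int_{\R^2}\Tr\big(a(\cdot,0,\cdot)^W(s,\sigma)M^t\big)\dd\nu^t\bigg]\dd t .
\end{multline}
Here $\mu^t$ is a positive matrix measure, and $\tr\mu^t$, $\nu^t_\infty$, $\nu^t$ are non-negative measures of mass at most one. The densities $M^t_\infty(s,\omega)$ and $M^t(s,\sigma)$ are positive and of trace one, on $\C^2$ and on $\mathcal H$ respectively. The same formula for $u_0$, without the time integral, defines the measure at finite distance $M^\ini\dd\nu^\ini$ of the initial data.

This is the definition of~\cite[Section 2.3]{V}, written after the unitary dilation $y\mapsto hy$. Such limits exist after extraction of a subsequence (see~\cite{Gerard,F} and~\cite[Theorem 2.4]{V}). The theorem below concerns any measures satisfying~\eqref{eq:def}, and we use nothing else about them.

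\subsection{Main result: propagation along the edge}

\paragraph{Effective Hamiltonians.}
Let
\[
T(s,z)\coloneqq r(s)^2y\,\sigma_1+\eta\,\sigma_2+\sigma\,\sigma_3,\qquad
\Lambda(s,z)\coloneqq\big(r(s)^4y^2+\sigma^2+\eta^2\big)^{1/2}.
\]
Then $T^2=\Lambda^2\,\mathrm{Id}$, and for $z\neq0$ the eigenprojectors of $T$ are $\Pi^\infty_\pm\coloneqq\frac12(\mathrm{Id}\pm T/\Lambda)$. We check in Section~\ref{sec:levels} that the operator $\mathrm T_\E(s,\sigma)\coloneqq T^W(s,\sigma)$ on $\mathcal H$ has the simple eigenvalues
\[
\lambda_0\coloneqq\sigma,\qquad \lambda_n\coloneqq\operatorname{sgn}(n)\sqrt{\sigma^2+2|n|r(s)^2}\quad(n\in\Z\setminus\{0\}).
\]
We write $\Pi_n(s,\sigma)$ for the corresponding orthogonal projectors. Our Poisson bracket is $\{f,g\}\coloneqq\partial_\sigma f\,\partial_sg-\partial_sf\,\partial_\sigma g$.

\begin{theorem}[Propagation of the two-scale measures, Vacelet~\cite{V}]\label{thm:main}
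Under Assumptions~\ref{ass:1} and~\ref{ass:2}, let $(M^t_\infty\dd\nu^t_\infty,M^t\dd\nu^t)$ be a pair of two-scale semiclassical measures of the solution to~\eqref{eq:Dirac}. Let $M^\ini\dd\nu^\ini$ be associated with the initial data along the same sequence, or along a subsequence of it.
\begin{enumerate}
\item There are non-negative Radon measures $(\nu^t_n)_{n\in\Z}$ on $\R^2$, weakly continuous in $t$, such that $M^t\dd\nu^t=\sum_{n\in\Z}\Pi_n\,\dd\nu^t_n$ for almost every $t$, and
\begin{equation}\label{eq:transport}
\partial_t\nu^t_n=\{\nu^t_n,\lambda_n\},\qquad \nu^t_n|_{t=0}=\nu_{n,0}\coloneqq\Tr(\Pi_nM^\ini)\,\nu^\ini .
\end{equation}
\item There are non-negative Radon measures $\nu^t_\pm$ on $\R\times\Sph$ such that, for almost every $t$,
\[
M^t_\infty\dd\nu^t_\infty=\Pi^\infty_+\dd\nu^t_++\Pi^\infty_-\dd\nu^t_-,\qquad \operatorname{div}_\omega\big(\vec V^\infty\nu^t_\pm\big)=0,
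\]
where, for $\omega=(\omega_y,\omega_\sigma,\omega_\eta)\in\Sph$,
\begin{equation}\label{eq:V}
\vec V^\infty(s,\omega)\coloneqq\begin{pmatrix}\big((1-r^4)\omega_y^2-1\big)\omega_\eta\\ (1-r^4)\,\omega_y\omega_\eta\omega_\sigma\\ \big((1-r^4)\omega_\eta^2+r^4\big)\omega_y\end{pmatrix}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{rem*}[A misprint]
The field~\eqref{eq:V} is the tangential part of $(-\omega_\eta,0,r^4\omega_y)$, and it is the field derived in~\cite[Section 3.1.2]{V}. The statement of~\cite[Theorem 1.5]{V} prints $\omega_y\omega_\eta$ in place of $\omega_y^2$ and $\omega_\eta^2$. That expression is not tangent to $\Sph$ when $r\neq1$.
\end{rem*}

\subsection{Method and organization of the paper}

Three observations replace the calculus of eigenprojectors.
\begin{enumerate}[label=(\roman*)]
\item Expanding $u_t$ in Hermite functions of $y$ gives a sequence of one-dimensional Dirac equations. The terms created by the curvature, by the Hessian of $\m$ and by the variation of the Hermite basis only connect \emph{different} levels, so they disappear in the limit.
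\item The eigenprojectors of a traceless $2\times2$ Hermitian matrix are affine functions of that matrix. It is therefore enough to test with a \emph{scalar} observable and with its product by the Hamiltonian, and the second factor passes through the commutator exactly. The two tests give the sum and the difference of the two equations we want.
\item At infinity we commute with the \emph{square} of the Hamiltonian, whose leading symbol $\Lambda^2$ is scalar. Cutoffs that are functions of $\Lambda$ then drop out of the Poisson bracket.
\end{enumerate}
The change of variables is that of~\cite{V}, and the general scheme of passing to the limit in a commutator is that of~\cite{GMMP,V}. The Hermite diagonalization of the model operator is well known; see~\cite{Bal} and~\cite[Appendix B]{V}. Squaring a Dirac operator is also a classical device~\cite{Thaller}. What is new is their use in (i)--(iii) to shorten the proof.

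Section~\ref{sec:two} rewrites the equation and prepares the observables for the two regimes. Section~\ref{sec:proof} proves the theorem. We quote only textbook facts on the Weyl calculus of matrix symbols~\cite[Chapter 4]{Z}.

\subsection{Notations}

Inner products are linear in the first variable. We write $\jap z=(1+|z|^2)^{1/2}$, and $\Cb$ for the functions bounded with all their derivatives. Limits $h\to0$ are taken along the sequence of Theorem~\ref{thm:main}, with $h\leqslant1$. We fix $\zeta\in\Cc(\R,[0,1])$ equal to $1$ near $0$.

For a matrix symbol $b(s,\sigma)$, $\op(b)$ denotes its Weyl quantization on $\R_s$, with $\sigma$ standing for $h\D_s$. The space $\mathrm H^1_h(\R)$ has norm $\|\phi\|+\|h\D_s\phi\|$, and $\mathrm H^{-1}_h$ is its dual.

By the Calder\'on--Vaillancourt theorem~\cite[Theorem 4.23]{Z}, the norms of $\Op(a)$, $a^W(s,\sigma)$ and $\op(b)$ are bounded, uniformly in $h$, by finitely many sup norms of derivatives of the symbol. In particular, changing $\psi^\ep_0$ by $o(1)$ in $\Ltwo$ does not affect the measures. We may thus assume $\psi^\ep_0\in\Cc$. By finite speed of propagation, $u_t$ is then smooth and compactly supported in space, which justifies the integrations by parts below.

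\section{Two-scale analysis}\label{sec:two}

\subsection{Straightening and rescaling}

\begin{lemma}[Rescaled equation]\label{lem:eq}
There are real functions $c_1,c_2\in\Cb(\R^2)$ such that
\begin{equation}\label{eq:P}
\ii h\partial_tu_t=Pu_t+hF_t,\qquad P\coloneqq\Op(T+hq),\qquad q\coloneqq c_1(s,hy)\,y^2\sigma_1+c_2(s,hy)\,y\sigma\,\sigma_3 .
\end{equation}
The source $F_t$ is bounded in $\Ltwo$ uniformly in $(t,h)$, and it is supported in $\{|y|\geqslant c/h\}$ for some $c>0$.
\end{lemma}

\begin{proof}
In the coordinates $(s,y)$ we have $\nabla=J^{-1}\mathbf t'\partial_s+\mathbf n\,\partial_y$. Conjugation by $\mathrm U_\theta$ acts as follows:
\[
\sigma_3\mapsto\sigma_1,\qquad \mathbf n_1\sigma_1+\mathbf n_2\sigma_2\mapsto\sigma_2,\qquad \mathbf t_1'\sigma_1+\mathbf t_2'\sigma_2\mapsto\sigma_3,\qquad \D_s\mapsto\D_s-\tfrac\kappa2\sigma_1 .
\]
Conjugation by $J^{1/2}$ sends $\D_y$ to $\D_y+\frac{\ii\kappa}{2J}$. Since $\sigma_3\sigma_1=\ii\sigma_2$, the two terms of order zero cancel, and\footnote{This is~\cite[Proposition 2.1]{V}, where $\D_s$ is printed with the opposite sign. The sign here is the one that matches $\mathrm T_\E$.}
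\[
\mathrm U\mathrm H_\ep\mathrm U^{-1}=(\m\circ\Phi)\,\sigma_1+\ep\D_y\,\sigma_2+\ep\,J^{-1/2}\D_sJ^{-1/2}\,\sigma_3 .
\]
The operator $hJ^{-1/2}\D_sJ^{-1/2}$ has Weyl symbol $\sigma/J$. By Taylor's formula, there are $c_1,c_2\in\Cb(\R^2)$ such that $\m\circ\Phi=r^2y+c_1y^2$ and $1/J=1+c_2y$ for $y$ near $\operatorname{supp}\chi$. Multiply the equation for $\mathrm U\psi^\ep_t$ by $\chi/h$ and dilate. This gives~\eqref{eq:P} with $F_t=\ii h^{1/2}(\chi'\sigma_2\mathrm U\psi^\ep_t)(s,hy)$.
\end{proof}

\subsection{Hermite levels}\label{sec:levels}

Let $(\mathfrak h_j)_{j\geqslant0}$ be the normalized Hermite functions, and set $e_j(s,y)\coloneqq r^{1/2}\mathfrak h_j(ry)$, with $e_j\coloneqq0$ for $j<0$. The ladder relations read
\begin{equation}\label{eq:ladder}
(r^2y+\partial_y)e_j=\sqrt{2j}\,r\,e_{j-1},\qquad (r^2y-\partial_y)e_j=\sqrt{2j+2}\,r\,e_{j+1}.
\end{equation}
They imply, with coefficients in $\Cb(\R_s)$,
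\begin{equation}\label{eq:shift}
ye_j\in\operatorname{span}(e_{j-1},e_{j+1}),\qquad
\partial_se_j=\frac{r'}r\Big(y\partial_y+\frac12\Big)e_j\in\operatorname{span}(e_{j-2},e_{j+2}).
\end{equation}

Put $d_0=1$ and $d_k=2$ for $k\geqslant1$. Define isometries $W_k(s):\C^{d_k}\to\mathcal H$ by
\[
W_0\,p\coloneqq(p\,e_0,0),\qquad W_k(p_1,p_2)\coloneqq(p_1e_k,p_2e_{k-1}).
\]
We call the range of $W_k$ the \emph{level} $k$. The space $\mathcal H$ is the orthogonal sum of the levels. By~\eqref{eq:ladder},
\begin{equation}\label{eq:Tk}
\mathrm T_\E W_k=W_kT_k,\qquad T_0\coloneqq\sigma,\qquad T_k\coloneqq\sigma\,\sigma_3+\sqrt{2k}\,r(s)\,\sigma_1\quad(k\geqslant1).
\end{equation}
We have $T_k^2=\sigma^2+2kr^2$. The eigenvalues of $T_k$ are the $\lambda_n$ with $|n|=k$, and its eigenprojectors are $\pi_0\coloneqq1$ and $\pi_n\coloneqq\frac12(\mathrm{Id}+T_k/\lambda_n)$. This gives the spectrum of $\mathrm T_\E$, together with the formula $\Pi_n=W_{|n|}\pi_nW_{|n|}^*$.

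The components $v_k(t)\coloneqq W_k^*u_t$ are bounded in $\Ltwo(\R_s,\C^{d_k})$. The next lemma says that their equations are coupled only through other levels.

\begin{lemma}[One-dimensional Dirac equations]\label{lem:1D}
For each $k$, uniformly in $t$,
\[
\ii h\partial_tv_k=\op(T_k)v_k+hf_k,\qquad f_k=\sum_{0<|l-k|\leqslant3}\big(A_{kl}+h\D_sA'_{kl}\big)v_l+\OO_{\mathrm H^{-1}_h}(h),
\]
where the matrices $A_{kl},A'_{kl}\in\Cb(\R_s)$ do not depend on $h$.
\end{lemma}

\begin{proof}
Let $\phi\in\Cc(\R,\C^{d_k})$. Use~\eqref{eq:Tk} and $c_i(s,hy)=c_i(s,0)+\OO(h|y|)$. Since Hermite functions decay rapidly, we obtain
\begin{align*}
PW_k\phi={}&W_k\,\op(T_k)\phi\\
&+h\Big(-\ii\sigma_3(\partial_sW_k)\phi+c_1(s,0)\,y^2\sigma_1W_k\phi+c_2(s,0)\,y\,\sigma_3W_kh\D_s\phi\Big)+\OO_{\Ltwo}\big(h^2\|\phi\|_{\mathrm H^1_h}\big).
\end{align*}
The matrix $\sigma_3$ preserves the level, and $\sigma_1$ changes it by $\pm1$. By~\eqref{eq:shift}, $y$ changes it by $\pm1$ and $\partial_s$ by $\pm2$. So the three terms in the parenthesis change the level by $\pm2$, by $\pm1$ or $\pm3$, and by $\pm1$, respectively. None has a component in level $k$.

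Now pair~\eqref{eq:P} with $W_k\phi$ and use the symmetry of $P$. The source contributes $W_k^*F_t$ to $f_k$. This is $\OO_{\Ltwo}(h)$ because $F_t$ is supported in $\{|y|\geqslant c/h\}$.
\end{proof}

\begin{lemma}[Matrix elements at finite distance]\label{lem:blocks}
Let $\dd\rho^t_{lk}\coloneqq W_l^*M^tW_k\,\dd\nu^t$. For $b\in\Cc(\R^2,\C^{d_k\times d_l})$ and $\Xi\in\mathrm L^1(\R)$,
\[
\int\Xi(t)\scal{\op(b)v_l}{v_k}\,\dd t\underset{h\to0}\longrightarrow\int\Xi(t)\int_{\R^2}\tr\big(b\,\dd\rho^t_{lk}\big)\,\dd t .
\]
Similarly, $\scal{\op(b)v_l(0)}{v_k(0)}\to\int\tr(b\,W_l^*M^\ini W_k)\,\dd\nu^\ini$.
\end{lemma}

\begin{proof}
By density we may take $\Xi\in\Cc$. Let $a(s,z)$ be the symbol with $a^W=W_kbW_l^*$. It is a Schwartz function. The $\mathcal L(\mathcal H)$-valued kernel of $\Op(a)$ is obtained from that of $W_k\op(b)W_l^*$ by evaluating $W_k$ and $W_l^*$ at $\frac{s+s'}2$ instead of $s$ and $s'$. The two kernels therefore differ by $\OO(\jap{(s-s')/h}^{-2})$. By Schur's test,
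\[
\scal{\op(b)v_l}{v_k}=\scal{\Op(a)u_t}{u_t}+\OO(h).
\]
It remains to see that the time average of $\scal{\Op(a)u_t}{u_t}$ tends to that of $\int\Tr(a^WM^t)\,\dd\nu^t$. For compactly supported $a$, this is~\eqref{eq:def} applied to $a(s,z)\zeta(|Z|)$. It extends to Schwartz symbols by the Calder\'on--Vaillancourt bounds. The argument for the initial data is the same.
\end{proof}

\subsection{Observables at infinity}

Note that $\Lambda$ is comparable to $|z|$. For $R\geqslant1$, set
\[
w\coloneqq\big(1-\zeta(\Lambda/R)\big)\,\zeta(Rh\Lambda).
\]
This cutoff is supported in a \emph{shell} $\{R/C\leqslant|z|\leqslant C/(Rh)\}$, with $C$ fixed. Functions on $\R\times\Sph$ are extended to $z\neq0$ by homogeneity of degree $0$.

\begin{lemma}[Recovering the measure at infinity]\label{lem:extract}
For $a\in\Cc(\R\times\Sph,\C^{2\times2})$ and $\Xi\in\Cc(\R)$,
\[
\lim_{R\to\infty}\lim_{h\to0}\int\Xi(t)\scal{\Op(aw)u_t}{u_t}\,\dd t=\int\Xi(t)\int\tr(aM^t_\infty)\,\dd\nu^t_\infty\,\dd t .
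\]
\end{lemma}

\begin{proof}
Apply~\eqref{eq:def} to $a(s,z)\big(1-\zeta(\Lambda(s,z)/R)\big)\zeta(R\Lambda(s,Z))\in\mathcal A$. The middle term is the announced limit. The first term tends to $0$ as $R\to\infty$ by dominated convergence. In the last term, the symbols $a\,(1-\zeta(\Lambda/R))$ are bounded in $\Cb$ and tend to $0$ locally uniformly. Their quantizations on $\mathcal H$ are thus uniformly bounded and tend weakly to $0$. Since $M^t$ is trace class, this term also tends to $0$ by dominated convergence.
\end{proof}

We also need the leading terms of products with $P$. Let $\Sigma^k$ be the class of symbols, depending on $(h,R)$, that satisfy
\[
|\partial_s^j\partial_z^\alpha a|\leqslant C_{j,\alpha,L}\jap z^{k-|\alpha|}\jap{hz}^{-L}\qquad\text{for all }j,\alpha,L,
\]
uniformly in $(h,R)$. Since $h\jap z\leqslant\jap{hz}$, we have $h\Sigma^k\subset\Sigma^{k-1}$. A \emph{shell symbol of order $k$} is an element of $\Sigma^k$ supported in the shell. An example is $a_0w$, where $a_0$ is smooth for $z\neq0$, homogeneous of degree $k$ in $z$, and compactly supported in $s$. On the shell, both $\jap z^{-1}$ and $h\jap z$ are $\OO(1/R)$. Hence every shell symbol of order $k$ satisfies
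\begin{equation}\label{eq:shell}
a\in R^{-1}\Sigma^{k+1},\qquad ha\in R^{-1}\Sigma^{k-1}.
\end{equation}
We write $A\sim_ka$ if $a$ is a shell symbol of order $k$ and $A-\Op(a)\in R^{-1}\Op(\Sigma^k)$. We also set $\{f,g\}_\perp\coloneqq\partial_\eta f\,\partial_yg-\partial_yf\,\partial_\eta g$.

\begin{lemma}[Leading-order calculus]\label{lem:calc}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $A\sim_ka$, then $PA\sim_{k+1}Ta$ and $AP\sim_{k+1}aT$.
\item If $a$ is a scalar shell symbol of order $k$, then $\ii[P,\Op(a)]\sim_{k-1}\{T,a\}_\perp$.
\end{enumerate}
\end{lemma}

\begin{proof}
We recall the composition theorem~\cite[Theorems 4.17 and 4.18]{Z}. One has $\Op(c)\Op(a)=\Op(c\#_1a)$, where
\[
c\#_\tau a\coloneqq e^{\tau\mathcal D/2\ii}(c\otimes a)\big|_{\rm diagonal},\qquad
\mathcal D\coloneqq\partial_\eta\otimes\partial_y-\partial_y\otimes\partial_\eta+h(\partial_\sigma\otimes\partial_s-\partial_s\otimes\partial_\sigma).
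\]
If all derivatives of $c$ are $\OO(g_1)$ and all those of $a$ are $\OO(g_2)$, for order functions $g_1$ and $g_2$, then all derivatives of $c\#_\tau a$ are $\OO(g_1g_2)$, uniformly in $\tau,h\in[0,1]$. The weights $\jap z^k\jap{hz}^L$ are order functions uniformly in $h$.

Let $(c,l)$ be $(T,1)$ or $(q,2)$. Since $h\leqslant\jap{hz}/\jap z\leqslant1$, we have $|\partial_s^j\partial_z^\alpha c|\leqslant C_{j,\alpha}\jap z^{l-|\alpha|}\jap{hz}^{|\alpha|}$. For $a\in\Sigma^k$, expand $c\#_\tau a$ at $\tau=0$ by Taylor's formula with integral remainder. The remainder of order $N$ is an integral of terms $h^i\,\partial c\,\#_\tau\,\partial a$ that carry $2N-i$ derivatives in $z$ altogether. Each such term is $\OO(h^i\jap z^{k+l-2N+i}\jap{hz}^{-L})$ for every $L$. By Leibniz' rule, each further derivative in $z$ gains a factor $\jap z^{-1}$. The remainder therefore lies in $\Sigma^{k+l-2N}$. Taking $N=0,1,2$ gives
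\begin{equation}\label{eq:moyal}
\begin{gathered}
c\#_1a\in\Sigma^{k+l},\qquad c\#_1a-ca\in\Sigma^{k+l-2},\\
c\#_1a-ca-\tfrac1{2\ii}\big(\{c,a\}_\perp+\{c,ha\}\big)\in\Sigma^{k+l-4},
\end{gathered}
\end{equation}
and the same holds with the two factors exchanged.

(i) By~\eqref{eq:moyal}, multiplication by $P$ maps $\Op(\Sigma^k)$ into $\Op(\Sigma^{k+1})$, so we may assume $A=\Op(a)$. By~\eqref{eq:shell} and~\eqref{eq:moyal}, both $T\#_1a-Ta$ and $q\#_1(ha)$ lie in $R^{-1}\Sigma^{k+1}$. The product $AP$ is treated in the same way.

(ii) As $a$ is scalar, the pointwise products cancel in the commutator. Then~\eqref{eq:shell} and~\eqref{eq:moyal} show that $q\#_1(ha)-(ha)\#_1q$, the bracket $\{T,ha\}$, and the remainders of order $2$ for $T$ all lie in $R^{-1}\Sigma^{k-1}$. What is left is $\{T,a\}_\perp$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\subsection{The measure at finite distance}

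\begin{proof}[Proof of the first point of Theorem~\ref{thm:main}]
For an operator $B$ independent of time, Lemma~\ref{lem:1D} gives
\begin{equation}\label{eq:heis}
\frac{\dd}{\dd t}\scal{Bv_l}{v_k}=\frac\ii h\scal{\big(\op(T_k)B-B\op(T_l)\big)v_l}{v_k}-\ii\scal{Bf_l}{v_k}+\ii\scal{Bv_l}{f_k}.
\end{equation}
Below, $B$ is $\op(b)$ or $\op(b)\op(T_k)$ with $b\in\Cc$. Then $B$ and $B^*$ are uniformly bounded from $\Ltwo$ to $\mathrm H^1_h$, so the last two terms are $\OO(1)$.

\medskip\noindent$\bullet$ Step 1: Structure of $M^t$.

Take $B=\op(b)$, multiply~\eqref{eq:heis} by $h\,\Xi(t)$ with $\Xi\in\Cc(\R)$, and integrate. By Lemma~\ref{lem:blocks},
\[
\int\Xi(t)\int\tr\big((T_kb-bT_l)\,\dd\rho^t_{lk}\big)\,\dd t=0 .
\]
Hence $T_l\rho^t_{lk}=\rho^t_{lk}T_k$ for almost every $t$. Applying this twice gives $2(l-k)r^2\rho^t_{lk}=0$. So $\rho^t_{lk}=0$ for $l\neq k$, and $\rho^t_{kk}$ commutes with $T_k$, whose eigenvalues are simple. With $\nu^t_n\coloneqq\Tr(\Pi_nM^t)\,\nu^t\geqslant0$, we obtain
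\[
\rho^t_{kk}=\sum_{|n|=k}\pi_n\nu^t_n,\qquad M^t\dd\nu^t=\sum_{n\in\Z}\Pi_n\,\dd\nu^t_n .
\]

\medskip\noindent$\bullet$ Step 2: Transport of $\nu^t_n$.

Take $l=k$ and $B=\op(\beta)\op(T_k)^j$, where $\beta\in\Cc(\R^2)$ is scalar and $j\in\{0,1\}$. Then $B=\op(\beta T_k^j)+\OO(h)$, and
\[
\frac\ii h\big[\op(T_k),B\big]=\frac\ii h\big[\op(T_k),\op(\beta)\big]\op(T_k)^j=\op\big(\{T_k,\beta\}T_k^j\big)+\OO(h).
\]
By Lemma~\ref{lem:1D}, the two source terms in~\eqref{eq:heis} are, up to $\OO(h)$, finite sums of terms $\scal{\op(b)v_{k'}}{v_k}$ and $\scal{\op(b)v_k}{v_{k'}}$ with $k'\neq k$ and $b\in\Cc$. By Step 1, their integrals over any bounded time interval tend to $0$.

For $|n|=k$ and $\partial\in\{\partial_s,\partial_\sigma\}$ we have $\tr(\pi_n\partial T_k)=\partial\lambda_n$. This is obvious for $k=0$. For $k\geqslant1$ it follows by differentiating $\tr T_k=0$ and $\tr T_k^2=2\lambda_n^2$. Consequently,
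\[
\tr\big(\{T_k,\beta\}T_k^j\pi_n\big)=\lambda_n^j\{\lambda_n,\beta\}=\{\lambda_n,\lambda_n^j\beta\}.
\]
Now integrate~\eqref{eq:heis} over $[0,t]$ and let $h\to0$ in the weak-$*$ topology of $\mathrm L^\infty(\R_t)$, using Lemma~\ref{lem:blocks}. For almost every $t$ we get $\sum_{|n|=k}\Delta_n(\lambda_n^j\beta)=0$, where
\[
\Delta_n(\beta)\coloneqq\int\beta\,\dd\nu^t_n-\int\beta\,\dd\nu_{n,0}-\int_0^t\!\!\int\{\lambda_n,\beta\}\,\dd\nu^\tau_n\,\dd\tau .
\]
For $k=0$, the choice $j=0$ gives $\Delta_0=0$. For $k\geqslant1$, the two choices of $j$ give
\[
(\Delta_k+\Delta_{-k})(\beta)=0,\qquad(\Delta_k-\Delta_{-k})(\lambda_k\beta)=0 .
\]
Since $\lambda_k$ is smooth and positive, $\Delta_k=\Delta_{-k}=0$.

This is the weak form of~\eqref{eq:transport}, initial condition included. The Hamiltonian flow of $\lambda_n$ is complete because $\nabla\lambda_n$ is bounded. By the method of characteristics, $\nu^t_n$ is the image of $\nu_{n,0}$ under this flow for almost every $t$. That image is the weakly continuous representative in the statement.
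\end{proof}

\subsection{The measure at infinity}

\begin{proof}[Proof of the second point of Theorem~\ref{thm:main}]
Let $B\sim_1b$ for some $b$. By~\eqref{eq:shell}, $hB\in R^{-1}\Op(\Sigma^0)$, so $h\|B\|=\OO(1/R)$. Equation~\eqref{eq:P} gives
\[
\scal{\ii[P,B]u_t}{u_t}=h\frac{\dd}{\dd t}\scal{Bu_t}{u_t}+\ii h\scal{BF_t}{u_t}-\ii h\scal{Bu_t}{F_t}.
\]
After integration against $\Xi\in\Cc(\R)$, the right-hand side is $\OO(1/R)$ uniformly in $h$. With Lemma~\ref{lem:extract}, this proves the following rule for $a\in\Cc(\R\times\Sph,\C^{2\times2})$:
\begin{equation}\label{eq:rule}
B\sim_1b\ \text{ and }\ \ii[P,B]\sim_0aw\quad\Longrightarrow\quad\int\tr(aM^t_\infty)\,\dd\nu^t_\infty=0\ \text{ for almost every }t.
\end{equation}
By separability, the exceptional times in the two steps below can be chosen independently of the test functions.

\medskip\noindent$\bullet$ Step 1: Structure of $M^t_\infty$.

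Take $B=\Op(aw/\Lambda)$ with $a\in\Cc(\R\times\Sph,\C^{2\times2})$. Its symbol is a shell symbol of order $-1$, hence also of order $1$. By Lemma~\ref{lem:calc}(i), $\ii[P,B]\sim_0\ii[T/\Lambda,a]\,w$. Since $a$ is arbitrary, \eqref{eq:rule} shows that $M^t_\infty$ commutes with $T/\Lambda$ almost everywhere. Thus
\[
M^t_\infty\dd\nu^t_\infty=\Pi^\infty_+\dd\nu^t_++\Pi^\infty_-\dd\nu^t_-,\qquad \nu^t_\pm\coloneqq\tr(\Pi^\infty_\pm M^t_\infty)\,\nu^t_\infty\geqslant0 .
\]

\medskip\noindent$\bullet$ Step 2: Invariance of $\nu^t_\pm$.

Let $\beta\in\Cc(\R\times\Sph)$ be scalar and let $j\in\{0,1\}$. Set
\[
b\coloneqq\beta w\Lambda^{-j},\qquad B\coloneqq\big(P\Op(b)+\Op(b)P\big)P^j,\qquad K\coloneqq\ii[P,\Op(b)].
\]
We have the exact identity $\ii[P,B]=\ii[P^2,\Op(b)]P^j=(PK+KP)P^j$. By Lemma~\ref{lem:calc}, $B\sim_12bT^{j+1}$ and $K\sim_{-j-1}\{T,b\}_\perp$. Therefore
\[
\ii[P,B]\sim_0\big(T\{T,b\}_\perp+\{T,b\}_\perp T\big)T^j=\{\Lambda^2,b\}_\perp T^j=\{\Lambda^2,\beta\}_\perp(T/\Lambda)^j\,w .
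\]
The last equality holds because $w\Lambda^{-j}$ is a function of $\Lambda$. Since $T/\Lambda=\Pi^\infty_+-\Pi^\infty_-$, the rule~\eqref{eq:rule} gives
\[
\int\{\Lambda^2,\beta\}_\perp\,\big(\dd\nu^t_++(-1)^j\dd\nu^t_-\big)=0,\qquad j=0,1.
\]
Hence $\int\{\Lambda^2,\beta\}_\perp\dd\nu^t_\pm=0$ for each sign.

Finally, $\{\Lambda^2,\beta\}_\perp=-2\vec V\cdot\nabla_z\beta$ with $\vec V\coloneqq(-\eta,0,r^4y)$. As $\beta$ is homogeneous of degree $0$, on $\Sph$ we may replace $\vec V$ by its tangential part $\vec V-(\vec V\cdot\omega)\omega$. Since $\vec V\cdot\omega=(r^4-1)\omega_y\omega_\eta$, this part is the field~\eqref{eq:V}. We have shown that $\int\vec V^\infty\cdot\nabla_\omega\beta\,\dd\nu^t_\pm=0$ for all $\beta$, which is the equation $\operatorname{div}_\omega(\vec V^\infty\nu^t_\pm)=0$.
\end{proof}

\end{document}
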